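\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sier}{\mathbb{S}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Giry}{\mathfrak{G}}
\newcommand{\Samp}{\mathfrak{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\mix}{\mathrm{mix}}

\begin{document}
\title{Integrals and samplers at higher types in synthetic topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A probability distribution can be given by an integral, which computes expected values, or by a sampler, which turns coin flips into a result.
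The Giry monad of synthetic topology is built from integrals.
The two descriptions are known to be equivalent on countably based spaces, but these are not closed under function types.

This paper determines how they are related at higher types in the K2 realizability model.
Every integral continuously determines a compact family of samplers, and the space of integrals is the admissible reflection of the space of samplers.
A single sampler cannot be chosen: there is a computable integral on $\N^{\N^\N}$ without a computable sampler, and the representation of measures by probabilistic processes of Schr\"oder and Simpson is not admissible.
Samplers that succeed almost surely exist at all types if and only if every projective set is Lebesgue measurable.
We deduce higher type versions of the Skorokhod and computable de Finetti theorems.
\end{abstract}

\section{Introduction}

A semantics for a higher-order probabilistic language has to say what a distribution on a function type is.
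One answer, in the tradition of \citet{giry} and \citet{jones}, is that a distribution is a way of integrating tests.
\citet{bfs} develop this answer in synthetic topology and obtain a Giry monad of lower integrals on all sets, function sets included.
The other answer is the one that implementations use: a distribution is the law of a \emph{sampler}, a program that turns coin flips into a result.
Quasi-Borel spaces \citep{heunen} build this answer into their probability monad.
Bidlingmaier et al.\ note the analogy between the two constructions, which raises a basic question.
Does the Giry monad contain distributions that cannot be run?

In the K2 realizability topos, one of the intended models of synthetic topology, this is a question about two representations of measures.
\citet{ss} represented measures by probabilistic processes, which are samplers, and showed that integrals can be computed from them.
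\citet{schroeder07} proved that the translation can be reversed on countably based spaces.
This covers ground types and first-order functions, but not $\N^{\N^\N}$.
As far as we know, it has remained open whether the reverse translation exists in general, and whether the representation by processes is admissible.

Our main contribution is an answer for all types built from $\N$ and $\R$ by products, function spaces and probability valuations.
It has three parts.
\begin{enumerate}[label=(\arabic*)]
\item
From an integral one can continuously obtain a nonempty compact family of samplers, all of which have the correct law (Theorem \ref{th:family}).
Hence every observation of a sampler that depends only on its law can be made from the integral alone.
This characterizes the Giry monad at these types by a universal property (Corollary \ref{cor:universal}).
\item
The family cannot be replaced by a single sampler.
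This fails already on $\N^{\N^\N}$, where some computable integral has no computable sampler (Theorem \ref{th:counter}).
Both questions above thus have negative answers.
\item
The samplers in (1) succeed on a set of coin sequences of outer measure one.
At type level two they succeed almost surely.
That almost surely successful samplers exist at all types is equivalent to the measurability of projective sets (Theorem \ref{th:projective}), and so is independent of ZFC, granted the consistency of an inaccessible cardinal.
\end{enumerate}

The idea behind (1) is that a procedure computing an integral yields lower bounds for the probabilities of certain sets of names.
These bounds need not be additive.
But if names are chosen so that adding consistent information never spoils a name, then \emph{every} measure that satisfies the bounds is a correct sampler.
The obstruction in (2) is the discovery of \citet{preiss} that a compact set of measures on the rationals need not be uniformly tight.

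Part (1) lets us carry classical probability theory to higher types.
We obtain a Skorokhod representation theorem that has no tightness hypothesis (Corollary \ref{cor:skorokhod}).
We also extend the computable de Finetti theorem of \citet{freer} from sequences of reals to sequences of functionals (Theorem \ref{th:definetti}).
Both hold in ZFC at type level two, and at all types if projective sets are measurable.

The remaining sections are arranged as follows.
Section \ref{sec:prelim} recalls represented spaces and defines samplers.
Section \ref{sec:presentations} introduces the names we work with.
Section \ref{sec:family} constructs the family of samplers, and Section \ref{sec:counter} the counterexample.
Section \ref{sec:total} treats almost sure success.
Section \ref{sec:definetti} proves the de Finetti theorem, and Section \ref{sec:conclusion} discusses related work.

\section{Preliminaries}
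\label{sec:prelim}

\paragraph{Logical foundations}
We reason in ZFC about the K2 realizability topos, of which we only need the full subcategory of represented spaces; see \citet{pauly}.
A \emph{represented space} is a set $X$ with a partial surjection $\N^\N \rightharpoonup X$.
The preimages of a point are its \emph{names}.
A map of represented spaces is \emph{continuous} (\emph{computable}) if it is realized by a continuous (computable) partial function on names.
Represented spaces have countable products and exponentials, and every subset is a subspace.
We identify isomorphic spaces.
Names are often enumerations, in which repetitions and pauses are allowed.

The Sierpinski space $\Sier$ has two points, of which $\top$ is named by the nonzero sequences.
The space $\Op(X) = \Sier^X$ consists of the subsets of $X$ whose names form an open set among all names.
These subsets are a topology on $X$ in which every subset is separable.
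A lower real in $\R_l$ is named by enumerating the rationals below it.
These spaces interpret the sets denoted by the same symbols in \citet{bfs}.

A space is \emph{admissible} if it is a subspace of some $\Sier^Z$ \citep{schroeder02,pauly}.
The spaces $\N$, $\R$ and $\R_l$ are admissible, and admissibility is preserved by products, subspaces and exponentials.
In an admissible space, a convergent sequence has names that converge to a name of the limit.

\paragraph{Compactness}
An open subset of a computable metric space is named by enumerating rational balls whose union it is, and a closed subset by a name of its complement.
In a computably compact space, inclusion of a closed set in an open set is semi-decidable from their names.
We refer to this as \emph{compactness}.
We write $\M(C)$ for the space of Borel probability measures on a compact metric space $C$, with the weak topology.
For countable $T$, the spaces $2^T$, $\M(2^T)$ and $\M(\M(2^T))$ are computably compact.

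\paragraph{Integrals}
A \emph{valuation} on $X$ is a map $\mu : \Op(X) \to [0,1]$ that preserves joins of increasing sequences and satisfies
\[
  \mu(\emptyset) = 0, \qquad \mu(X) = 1, \qquad \mu(U) + \mu(V) = \mu(U \cup V) + \mu(U \cap V).
\]
We write $\Giry(X)$ for the subspace of $\R_l^{\Op(X)}$ formed by the valuations; it is admissible.
By the Riesz theorem of \citet{bfs}, it is isomorphic to the space of lower integrals of mass one, so we use the words ``valuation'' and ``integral'' interchangeably.
Note that all our valuations are normalized.
A valuation on a compact metric space extends uniquely to a Borel measure \citep{alvarez}.

The \emph{total types} are the spaces generated from $\N$ and $\R$ by binary products, exponentials and $\Giry$.
The \emph{finite types} are generated from $\N$ by products and exponentials.

\paragraph{Samplers}
A \emph{machine} is a monotone map $s$ from finite binary strings to finite strings of numbers, coded as an element of $\N^\N$.
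It need not be computable.
On a sequence $\omega \in 2^\N$ of coin flips it produces a finite or infinite output $s(\omega)$.
Let $\lambda$ be the fair coin measure on $2^\N$.

\begin{definition}
A sequence $\omega$ is \emph{successful} for a machine $s$ and a space $X$ if $s(\omega)$ is a name of a point of $X$, its \emph{value}.
The machine is a \emph{sampler} for $X$ if the successful sequences have outer measure one, and a \emph{total} sampler if they have measure one.
The \emph{law} of a sampler is the image in $X$ of the trace of $\lambda$ on the successful sequences.
The space $\Samp(X)$ consists of the laws of samplers, each named by its samplers.
\end{definition}

Given a realizer of $U \in \Op(X)$, the law of $s$ assigns to $U$ the measure of the open set of those $\omega$ for which the realizer accepts $s(\omega)$.
Thus there is a computable inclusion $\Samp(X) \to \Giry(X)$.
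Nonempty open subsets of $2^\N$ have positive measure, so every sampler has the following two properties.
\begin{enumerate}[label=(S\arabic*)]
\item\label{s1} Every finite string extends to a successful sequence.
\item\label{s2} No value lies in an open set that is null for the law.
\end{enumerate}
A probabilistic process in the sense of \citet{ss} specifies the probabilities of the finite prefixes of a random name.
These can be computed from a sampler, and conversely a process can be simulated with coin flips.
Our negative results hold whether or not samplers are required to be total.

\section{Presentations of spaces}
\label{sec:presentations}

In this section we describe points by sets of true statements about them, in the manner of domains with totality \citep{berger}.
We then read off what a name of a valuation provides.

Let $T$ be a countable set of \emph{tokens}, and identify $2^T$ with its set of subsets.
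For finite $S \subseteq T$ let $\up S = \{ z \in 2^T \mid S \subseteq z \}$.
A \emph{condition} is a finite union of sets $\up S$; conditions are clopen.
A subset of $2^T$ is \emph{Scott open} if it is a union of conditions, or equivalently, if it is open and upward closed.

\begin{definition}
A \emph{presentation} of $X$ consists of a set $T$ of tokens, a closed and downward closed set $D \subseteq 2^T$, a subset $G \subseteq D$ and a surjection $\delta : G \to X$ with the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item\label{p1} Naming $x$ by the enumerations of the members of $\delta^{-1}(x)$ gives a representation equivalent to that of $X$.
\item\label{p2} If $z \in G$ and $z \subseteq z' \in D$, then $z' \in G$ and $\delta(z') = \delta(z)$.
\item\label{p3} Every fibre $\delta^{-1}(x)$ has a greatest element $z_x$.
\item\label{p4} For every token $t$ there is a continuous $f_t : X \to [0,1]$ such that $f_t(x) = 0$ if and only if $t \in z_x$.
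\end{enumerate}
The members of $D$ are \emph{consistent} and those of $G$ are \emph{total}.
The presentation is \emph{effective} if the equivalence in \ref{p1} is computable and the inconsistent finite sets are computably enumerable.
\end{definition}

A set is consistent if and only if all its finite subsets are.
We always give a presented space the names of \ref{p1}.
For a condition $W$ we put
\[
  B_W = \{ x \in X \mid z_x \in W \} = \delta(W \cap G).
\]
This is the zero set of a function $f_W$ obtained from the $f_t$ by finite minima and maxima.
In particular, it is closed.

For a represented space $Z$ and a finite word $w$, let $Z_w$ be the set of points that have a name beginning with $w$.

\begin{proposition}
\label{prop:closure}
The space $\R$ has an effective presentation.
Subspaces and countable products of presented spaces have presentations.
If $X$ is presented, then so is $X^Z$ for every represented space $Z$.
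This presentation is effective if that of $X$ is and if $Z_{w_1} \cap \dots \cap Z_{w_n} \neq \emptyset$ is semi-decidable.
\end{proposition}
\begin{proof}
The tokens of $\R$ are the closed rational intervals.
A set of them is consistent if its members intersect pairwise, and total if in addition it has arbitrarily short members.
We let $\delta$ select the common point, and $f_t$ is the distance to $t$, truncated at $1$.
For a subspace we shrink $G$.
For a product we take the disjoint union of the sets of tokens, and the products of the sets $D$ and $G$.

The tokens of $X^Z$ are the pairs $(w,t)$ of a word and a token of $X$.
For a set $z$ of such pairs, a point $e \in Z$ and a name $\alpha$ of $e$, let
\begin{align*}
  z(e) &= \{ t \mid (w,t) \in z \text{ for some } w \text{ with } e \in Z_w \}, \\
  z(\alpha) &= \{ t \mid (w,t) \in z \text{ for some prefix } w \text{ of } \alpha \}.
\end{align*}
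Call $z$ consistent if $z(e) \in D$ for all $e$.
This holds if and only if it holds for all finite subsets of $z$.
Call a consistent $z$ total if $z(\alpha) \in G$ for all names $\alpha$.
Since $z(\alpha) \subseteq z(e)$, it then follows from \ref{p2} that $F_z(e) = \delta(z(\alpha))$ does not depend on $\alpha$.
An enumeration of $z$ yields a realizer of $F_z$, and \ref{p2} is inherited from $X$.

Conversely, given a realizer of $F$, we enumerate $(w,t)$ whenever it writes $t$ after reading $w$.
The resulting set is contained in the consistent set
\[
  z_F = \{ (w,t) \mid t \in z_{F(e)} \text{ for all } e \in Z_w \},
\]
so it is total with value $F$.
This proves \ref{p1}.
Every total $z$ with value $F$ satisfies $z(e) \subseteq z_{F(e)}$, which gives \ref{p3}.
For \ref{p4} take a dense sequence $(e_n)$ in $Z_w$ and the function $F \mapsto \sum_n 2^{-n-1} f_t(F(e_n))$, or the zero function if $Z_w$ is empty.
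Finally, a finite set is inconsistent if and only if it contains pairs $(w_i,t_i)$ such that the $Z_{w_i}$ meet and the $t_i$ are inconsistent.
This gives the last claim.
\end{proof}

All finite types have effective presentations.
Indeed, a point of a finite type $Z$ can be named by enumerating the finite elements below a total element of the corresponding Scott--Ershov domain.
By the Kleene--Kreisel density theorem, sets $Z_{w_i}$ then meet if and only if the finite elements they list are consistent, which is decidable; see \citet{longley}.

A \emph{code} of $U \in \Op(X)$ is a Scott open set $O$ with $O \cap G = \delta^{-1}(U)$.
A \emph{bound} is a pair $(W,q)$ of a condition and a rational $q \in [0,1]$.
It is \emph{sound} for $\mu \in \Giry(X)$ if $\mu(U) \geq q$ for all open $U \supseteq B_W$.
A set $c$ of sound bounds \emph{describes} $\mu$ if for every code $O$ of every open set $U$ we have
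\begin{equation}
  \label{eq:complete}
  \mu(U) = \sup \{ q \mid (W,q) \in c,\ W \subseteq O \},
\end{equation}
where $\sup \emptyset = 0$.
The inequality $\geq$ in \eqref{eq:complete} already follows from soundness.

\begin{lemma}
\label{lem:names}
Names of $U \in \Op(X)$ can be computably translated to and from enumerations of finite sets $S$ such that the union of the $\up S$ is a code of $U$.
Names of $\mu \in \Giry(X)$ can be computably translated to and from enumerations of sets that describe $\mu$.
\end{lemma}
\begin{proof}
Given a realizer of $U$, enumerate the contents $S$ of the finite lists that it accepts.
If $z \in G \cap \up S$, then such a list extends to an enumeration of $z$, so $\delta(z) \in U$.
If $\delta(z) \in U$, then every enumeration of $z$ has an accepted prefix.
Thus we obtain a code.
The converse translation is evident.

Now let a realizer of $\mu$ act on codes.
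Enumerate $(W,q)$ whenever it writes $q \in [0,1]$ after reading a list that generates $W$.
If $B_W \subseteq U$ and $O$ is a code of $U$, then $W \cup O$ is a code of $U$ that has an enumeration beginning with this list.
Hence the bound is sound.
Running the realizer on an enumeration of $O$ gives \eqref{eq:complete}.
Conversely, \eqref{eq:complete} computes $\mu(U)$ from below, because $W \subseteq O$ is semi-decidable.
\end{proof}

\section{Integrals as families of samplers}
\label{sec:family}

Fix a presented space $X$.
The central result of this section is the following.

\begin{theorem}
\label{th:family}
There is a continuous family of machines $s_r$, $r \in 2^\N$, and a continuous map which sends each name of a valuation $\mu \in \Giry(X)$ to a name of a nonempty closed set $K \subseteq 2^\N$, such that $s_r$ is a sampler with law $\mu$ for every $r \in K$.
Both are computable if the presentation is effective.
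\end{theorem}

We first work with measures on $D$.
Suppose that $m \in \M(D)$ gives $G$ outer measure one.
Then the image of its trace on $G$ is a valuation $\delta_* m \in \Giry(X)$, and $\delta_* m(U) = m(O)$ for every code $O$ of $U$.
We call $m$ a \emph{lift} of $\delta_* m$.
Let $Q = [0,1]^T$, and let $\iota : X \to Q$ have the components $f_t$.

\begin{lemma}
\label{lem:canonical}
For every $\mu \in \Giry(X)$ there is a measure $m_\mu \in \M(D)$, which depends only on the image $\iota_* \mu$, such that for all conditions $W$
\[
  m_\mu(W) = 1 - \mu(X \setminus B_W) = \inf \{ \mu(U) \mid B_W \subseteq U \}.
\]
In particular, $(W,q)$ is sound for $\mu$ if and only if $m_\mu(W) \geq q$.
\end{lemma}
\begin{proof}
Regard $\iota_* \mu$ as a Borel measure on $Q$, and let $m_\mu$ be its image under the Borel map $y \mapsto \{ t \mid y_t = 0 \}$.
The preimage of $W$ under this map is a closed set $C_W$ with $\iota^{-1}(C_W) = B_W$.
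This gives the first equation.
If $B_W \subseteq U$, then $U$ and $X \setminus B_W$ cover $X$, so $\mu(U) \geq 1 - \mu(X \setminus B_W)$ by modularity.
The preimages of the open neighbourhoods of $C_W$ show that this is the infimum.
If $S$ is finite and inconsistent, then $B_{\up S}$ is empty, so $m_\mu(\up S) = 0$.
Hence $m_\mu$ is concentrated on $D$.
\end{proof}

For a set $c$ of bounds, consider the compact set
\[
  K_c = \{ m \in \M(D) \mid m(W) \geq q \text{ for all } (W,q) \in c \}.
\]

\begin{lemma}
\label{lem:main}
Suppose that $c$ describes $\mu$.
Then $m_\mu \in K_c$.
Every $m \in K_c$ is a lift of $\mu$ and satisfies $m(W) \leq m_\mu(W)$ for all conditions $W$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma \ref{lem:canonical}.
Let $m \in K_c$.
By \eqref{eq:complete},
\begin{equation}
  \label{eq:lower}
  m(O) \geq \mu(U) \qquad \text{whenever $O$ is a code of $U$.}
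\end{equation}

Let $C \subseteq D \setminus G$ be compact, and let $C'$ be the set of all subsets of members of $C$.
It is a projection of the compact set $\{ (z',z) \mid z' \subseteq z \in C \}$, so it is closed.
It is also downward closed, and it is disjoint from $G$ by \ref{p2}.
Thus its complement is a code of $X$, and \eqref{eq:lower} gives $m(C) = 0$.
By inner regularity, $G$ has outer measure one.

Let $W$ be a condition and $O'$ a code of $X \setminus B_W$.
Then $W \cap O'$ is a Borel set disjoint from $G$, so it is null.
Therefore
\[
  m(W) \leq 1 - m(O') \leq 1 - \mu(X \setminus B_W) = m_\mu(W).
\]
Finally, let $O$ be a code of $U$.
Every condition $W \subseteq O$ satisfies $B_W \subseteq U$, hence $m(W) \leq m_\mu(W) \leq \mu(U)$.
Since $O$ is an increasing union of conditions, equality holds in \eqref{eq:lower}.
\end{proof}

It follows that $\mu$ is determined by $\iota_* \mu$.

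\begin{proof}[Proof of Theorem \ref{th:family}.]
Number the tokens.
Read $r \in 2^\N$ as the binary expansions of a family of reals $r_u \in [0,1]$, indexed by finite binary strings $u$.
Let $m_r \in \M(2^T)$ be the measure under which the bit following $u$ is $1$ with probability $r_u$.
Then $r \mapsto m_r$ is a computable surjection.

The machine $s_r$ splits its coin flips into a sequence of uniform reals.
Having found the first bits $u$ of a set $z$, it compares the next of these reals with $r_u$ to find the next bit.
It writes the corresponding token if the bit is $1$, and a pause otherwise.
This defines a continuous map $\omega \mapsto z(\omega)$ on a Borel set of measure one, which carries $\lambda$ to $m_r$.
A sequence $\omega$ is successful if and only if $z(\omega) \in G$.

Suppose that $m_r$ is a lift of $\mu$.
A compact set of unsuccessful sequences in the domain of $z$ has a compact image disjoint from $G$, so it is null.
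Hence $s_r$ is a sampler, and its law is $\delta_* m_r = \mu$.

By Lemma \ref{lem:names}, a name of $\mu$ yields an enumeration of a set $c$ that describes $\mu$.
Put $K = \{ r \mid m_r \in K_c \}$.
Then $r \notin K$ if and only if $m_r(W) < q$ for some $(W,q) \in c$, or $m_r(\up S) > 0$ for some inconsistent finite $S$.
This gives a name of $K$, computably from $c$ and an enumeration of the inconsistent finite sets.
Lemma \ref{lem:main} finishes the proof.
\end{proof}

\begin{corollary}
\label{cor:universal}
The inclusion $\Samp(X) \to \Giry(X)$ is a bijection, and for every admissible $Y$ the restriction map
\[
  Y^{\Giry(X)} \to Y^{\Samp(X)}
\]
is an isomorphism.
Thus $\Giry(X)$ is the reflection of $\Samp(X)$ into admissible spaces, and the two have the same topology.
The inverse is computable if the presentation is effective and $Y$ is computably a subspace of some $\Sier^Z$.
\end{corollary}
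\begin{proof}
Let $Y \subseteq \Sier^Z$.
We are given names of $g : \Samp(X) \to Y$, of $\mu \in \Giry(X)$ and of $e \in Z$, and must semi-decide $e \in g(\mu)$.
Running the realizer of $g$ on $s_r$ and the name of $e$ defines the open set of those $r$ for which it accepts.
This set contains $K$ if $e \in g(\mu)$, and is disjoint from $K$ otherwise.
As $K$ is nonempty, it suffices to test for inclusion, which is possible by compactness.
\end{proof}

Lemma \ref{lem:main} also allows us to iterate $\Giry$.

\begin{proposition}
\label{prop:giry}
The space $\Giry(X)$ has a presentation, which is effective if that of $X$ is.
Its functions \ref{p4} factor continuously through $\iota_* : \Giry(X) \to \M(Q)$.
Consequently, Theorem \ref{th:family} and Corollary \ref{cor:universal} apply to all total types.
\end{proposition}
\begin{proof}
The tokens are the bounds.
A set $c$ is consistent if $K_c \neq \emptyset$.
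By compactness this depends only on the finite subsets of $c$, and inconsistency is semi-decidable in the effective case.
A set is total, with value $\mu$, if it describes $\mu$.
Total sets are consistent by Lemma \ref{lem:main}, and \ref{p1} is Lemma \ref{lem:names}.

For \ref{p2}, let $c$ describe $\mu$, let $c \subseteq c'$, and pick $m \in K_{c'} \subseteq K_c$.
Each $(W,q) \in c'$ satisfies $q \leq m(W) \leq m_\mu(W)$, so it is sound.
Hence $c'$ describes $\mu$.
The set of all sound bounds is the greatest element required in \ref{p3}.
For \ref{p4}, note that $m_\mu(W)$ is the infimum of the numbers
\[
  h_n(\mu) = \int \max(0, 1 - n f_W) \, d\mu,
\]
each of which is a continuous function of $\iota_* \mu$.
Thus $(W,q)$ is sound if and only if $\sum_n 2^{-n-1} \max(0, q - h_n(\mu)) = 0$.
The last claim follows together with Proposition \ref{prop:closure}.
\end{proof}

\section{An integral without a sampler}
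\label{sec:counter}

We now show that the choice of $r \in K$ in Theorem \ref{th:family} cannot be avoided.
Throughout this section $X = 2^{\N^\N}$.

\begin{theorem}
\label{th:counter}
\begin{enumerate}[label=(\arabic*)]
\item The bijection $\Samp(X) \to \Giry(X)$ has no continuous inverse, and $\Samp(X)$ is not admissible.
\item There is a computable valuation on $\N \times X$ that is not the law of any computable sampler.
\end{enumerate}
Both statements also hold for $\N^{\N^\N}$.
\end{theorem}

By (1), the statement that every valuation on $X$ is the law of a sampler fails in the K2 realizability topos.
By (2), no language that can be run with coin flips defines all computable valuations on $\N^{\N^\N}$.

A \emph{bar} is a set of words that contains a prefix of every $\alpha \in \N^\N$.
We write $[w]$ for the set of those $\alpha$ with prefix $w$.
Present the space $2$ by two mutually inconsistent tokens, and apply Proposition \ref{prop:closure}.
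A name of $F \in X$ then enumerates tokens $(w,b)$ such that $F$ has constant value $b$ on $[w]$ and such that the words $w$ form a bar.

Let $\Lambda$ be the set of finite and infinite sequences of natural numbers.
Identifying a sequence with the set of its finite prefixes makes $\Lambda$ a closed subset of a Cantor space, with a computable name.
The sets
\[
  A_{n,k} = \{ t \in \Lambda \mid |t| > \max(n,k) \text{ and } t(n) \leq k \}
\]
are open, uniformly in $n$ and $k$.
Therefore
\[
  P = \{ \nu \in \M(\Lambda) \mid \nu(A_{n,k}) \leq 2^{-n} \text{ for all } n,k \}
\]
is closed and has a computable name.
The set $P$ and the next lemma adapt the construction of \citet{preiss} to trees; see also \citet[439S]{fremlin}.

\begin{lemma}
\label{lem:preiss}
Every $\nu \in P$ is concentrated on the finite sequences.
For every bar $B$ there is a finitely supported $\nu \in P$ with rational weights such that every atom of $\nu$ has a prefix in $B$.
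\end{lemma}
\begin{proof}
For fixed $n$, the sets $A_{n,k} \cap \N^\N$ increase to $\N^\N$.
Thus $\nu(\N^\N) \leq 2^{-n}$ for all $n$.

For the second claim, list the pairs $(t,q)$ of a word $t \in B$ and a positive rational $q$, each infinitely often.
Start with the zero measure and go through the list.
Add mass $q$ at $t$ whenever the result still gives each $A_{n,k}$ mass at most $2^{-n}$.
If the total mass reaches $1$ at some stage, we normalize and are done.

Otherwise these measures increase to a finite measure $\nu$ on words.
The members of $A_{n,k}$ are longer than $k$, so $\nu(A_{n,k}) \to 0$ as $k \to \infty$.
Choose $\alpha \in \N^\N$ such that $\nu(A_{n,k}) \leq 2^{-n-1}$ whenever $k \geq \alpha(n)$.
Let $t \in B$ be a prefix of $\alpha$, and let $q = 2^{-|t|}$.
If $t \in A_{n,k}$, then $k \geq \alpha(n)$ and $q \leq 2^{-n-1}$.
So the pair $(t,q)$ is accepted each time it occurs, which contradicts the finiteness of $\nu$.
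\end{proof}

Membership in $P$ is decidable for rational measures supported on finitely many words.
Let $\nu_0, \nu_1, \dots$ be a computable list of these members of $P$ in which each occurs infinitely often.
Let $F_{t,j} \in X$ be the indicator function of $[tj]$, where $tj$ is the word $t$ followed by the number $j$.
We define $\mu_j \in \Giry(X)$ as the image of $\nu_j$ under $t \mapsto F_{t,j}$, and $\mu_\infty$ as the point mass at the zero function.
Let $\N_\infty = \N \cup \{\infty\}$, where $j$ is named by $0^j 1 0 0 \cdots$ and $\infty$ by the zero sequence.

\begin{lemma}
\label{lem:converge}
The map $\N_\infty \to \Giry(X)$, $a \mapsto \mu_a$, is computable.
\end{lemma}
\begin{proof}
For $t \in \Lambda$ let $y_t = \{ (w,0) \mid w \text{ is not a prefix of } t \}$.
This set depends continuously on $t$.
If $t$ is finite, then $y_t$ is total and its value is the zero function.

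Let $O$ be a code of $U$.
By compactness we can enumerate the pairs of a condition $W \subseteq O$ and a rational $q \in (0,1)$ such that
\begin{equation}
  \label{eq:uniform}
  \nu \{ t \mid y_t \in W \} > q \qquad \text{for all } \nu \in P.
\end{equation}
If $0 \in U$, then $y_t \in O$ for all finite $t$.
By Lemma \ref{lem:preiss} and the compactness of $P$, such a pair then exists for every $q \in (0,1)$.

Suppose that \eqref{eq:uniform} holds.
Then $y_t \in O$ for some finite $t$, so $\mu_\infty(U) = 1$.
Let $N_W$ exceed all numbers occurring in the words used to generate $W$, and let $j \geq N_W$.
If one of these words $w$ is not a prefix of $t$, then $[w]$ and $[tj]$ are disjoint, so $F_{t,j}$ vanishes on $[w]$.
Hence $y_t \in W$ implies $F_{t,j} \in B_W \subseteq U$, and so $\mu_j(U) > q$.

To compute $\mu_a(U)$ from below, we therefore write $q$ whenever we have found a pair $(W,q)$ and confirmed that $a \geq N_W$.
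If $a$ turns out to be finite, we also approximate the finite sum $\mu_a(U)$ directly.
\end{proof}

Say that a finite list of tokens \emph{excludes} $i$ if, for every atom $t$ of $\nu_i$, it contains a token $(w,0)$ with $w$ a prefix of $t$.
We use two facts.
\begin{enumerate}[label=(E\arabic*)]
\item\label{e1} Every name of the zero function has an initial segment that excludes some $i$.
This is Lemma \ref{lem:preiss}.
\item\label{e2} If a list excludes $i$ and $\nu_j = \nu_i$, then no name of an atom of $\mu_j$ begins with it.
Indeed, $F_{t,j}$ does not vanish on $[w]$ if $w$ is a prefix of $t$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{th:counter}.]
(1).
Suppose that there is a continuous inverse.
By Lemma \ref{lem:converge}, there are samplers $s_a$ with law $\mu_a$ such that $s_j \to s_\infty$ in $\N^\N$.
Finite subsets of $X$ are closed, so by \ref{s2} all values of $s_a$ are atoms of $\mu_a$.
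By \ref{s1} and \ref{e1}, there is a string $u$ such that $s_\infty(u)$ excludes some $i$.
For all large $j$ we have $s_j(u) = s_\infty(u)$, and we can choose such a $j$ with $\nu_j = \nu_i$.
Then $u$ has no successful extension for $s_j$ by \ref{e2}, which contradicts \ref{s1}.
If $\Samp(X)$ were admissible, Corollary \ref{cor:universal} applied to its identity map would give a continuous inverse.

(2).
A name in $\N \times X$ is a number followed by a name in $X$.
For each $e$, run the $e$th program as a machine on all strings, and search for an output that consists of $e$ followed by a list that excludes some $i$.
If the search succeeds at step $\tau$, let $a_e$ be the least $j > \tau$ with $\nu_j = \nu_i$.
Otherwise let $a_e = \infty$.
The sequence $(a_e)$ in $\N_\infty$ is computable, and hence so is the valuation
\[
  \mu(U) = \sum_e 2^{-e-1} \mu_{a_e} \{ F \mid (e,F) \in U \}.
\]
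Suppose that the $e$th program is a sampler for $\mu$.
It has a value with first component $e$.
By \ref{s2}, the second component of every such value is an atom of $\mu_{a_e}$.
If $a_e = \infty$, then the search succeeds by \ref{e1}, a contradiction.
If $a_e$ is finite, then the string found by the search has no successful extension by \ref{e2}, which contradicts \ref{s1}.

Finally, $X$ and $\N \times X$ are computable retracts of $\N^{\N^\N}$, by means of $(n,F) \mapsto 2n + F$.
A sampler for the image of a valuation gives a sampler for the valuation itself by applying the retraction.
\end{proof}

\section{Almost sure success}
\label{sec:total}

Call a presentation \emph{measurable} if $G$ is universally measurable.
In that case every lift gives $G$ measure one, so the samplers of Theorem \ref{th:family} are total.

Consider $\R^Z$ and $\N^Z$ for a Polish space $Z$ with its Cauchy representation.
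Totality in Proposition \ref{prop:closure} is then a universal quantification of a Borel property over a Borel set.
So $G$ is coanalytic, and therefore universally measurable \citep{kechris}.
This covers $\N^{\N^\N}$ and $\R^{\R^\R}$.
Beyond type level two, measurability depends on set theory.

\begin{theorem}
\label{th:projective}
The following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item Every projective set of reals is Lebesgue measurable.
\item The presentations of all total types are measurable.
\item Every valuation on a total type has a total sampler.
\item Every valuation on a finite type has a total sampler.
\end{enumerate}
\end{theorem}

Statement (1) fails if $V = L$, and it is consistent with ZFC relative to an inaccessible cardinal \citep{solovay}.
The proof uses a form of Kreisel's description of the projective hierarchy by continuous functionals; see \citet{normann}.

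\begin{lemma}
\label{lem:kreisel}
For every projective $A \subseteq \N^\N$ there are a finite type $Y$, a closed subspace $C \subseteq Y$ and a continuous map $Y \to \N^\N$ that restricts to an isomorphism $C \cong A$.
\end{lemma}
\begin{proof}
Call $A$ \emph{attained} if $A = g(\bigcap_n C_n)$ for a finite type $Z$, clopen sets $C_n \subseteq Z$ and a continuous $g : Z \to \N^\N$.
Closed sets are attained, and so are projections of attained sets.

Let $A$ be attained, and let $R(a,F,n)$ state that $F \notin C_n$ or $a(n) \neq g(F)(n)$.
This relation is clopen, and $a \notin A$ if and only if $\forall F \, \exists n \, R(a,F,n)$.
Let $C'$ be the set of pairs $(a,\Phi) \in \N^\N \times \N^Z$ such that, for all $F$, the number $\Phi(F)$ is the least $n$ with $R(a,F,n)$.
The requirement on $(a,\Phi,F)$ is clopen, so it suffices to impose it for $F$ in a countable dense subset of $Z$.
Thus $C'$ is a countable intersection of clopen sets.
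The first projection maps $C'$ bijectively to the complement of $A$, and its inverse is realized by searching for $n$.

It follows that attained sets are closed under complement, so all projective sets are attained.
Every projective set is the complement of a projective set, and so arises in the form $C'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:projective}.]
Totality in Propositions \ref{prop:closure} and \ref{prop:giry} is defined by quantifying over names and codes.
By induction, $G$ is projective for every total type.
Projective sets are stable under Borel isomorphisms, so (1) makes them universally measurable.
Hence (1) implies (2).
We have seen that (2) implies (3), and (4) is a special case of (3).

Assume (4), and let $A \subseteq 2^\N$ be projective.
After adding to $A$ the complement of a Borel hull, we may assume that $A$ has outer measure one.
The trace of $\lambda$ is then a valuation on $A$.
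Let $\mu$ be its image under $A \cong C \subseteq Y$, as in Lemma \ref{lem:kreisel}, and take a total sampler for $\mu$.
By \ref{s2}, all its values lie in $C$.
Composing with $Y \to \N^\N$, we obtain a continuous map from a Borel set of measure one into $A$ that carries $\lambda$ to $\lambda$.
Its image is an analytic subset of $A$ of measure one.
Hence $A$ is measurable.
\end{proof}

Convergence of a sequence in $\Giry(X)$ is weak convergence, that is, $\liminf_k \mu_k(U) \geq \mu(U)$ for all open $U$ \citep{schroeder07}.

\begin{corollary}[Skorokhod]
\label{cor:skorokhod}
Let $X$ have a measurable presentation, and let $\mu_k \to \mu$ in $\Giry(X)$.
Along a subsequence, there are random variables $x_k$ and $x$ on $(2^\N, \lambda)$ with laws $\mu_k$ and $\mu$ such that $x_k \to x$ almost surely.
\end{corollary}
\begin{proof}
By admissibility, there are enumerations of sets $c_k$ describing $\mu_k$ that converge to an enumeration of a set $c$ describing $\mu$.
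Choose $r_k$ with $m_{r_k} \in K_{c_k}$, and pass to a subsequence with a limit $r$.
Each bound in $c$ belongs to $c_k$ for all large $k$, so $m_r \in K_c$.
Almost every $\omega$ is successful for $s_r$ and all $s_{r_k}$.
For such $\omega$ the names $s_{r_k}(\omega)$ converge to $s_r(\omega)$, and hence so do their values.
\end{proof}

The subsequence is needed.
For the valuations $\mu_j \to \mu_\infty$ of Section \ref{sec:counter}, no sequence of atoms converges to zero, by admissibility together with \ref{e1} and \ref{e2}.

\section{The de Finetti theorem}
\label{sec:definetti}

Let $X$ have a measurable presentation.
We present $X^\N$ as a countable product, so that its consistent and total sets are $D^\N$ and $G^\N$.

If $m$ is a lift of $\nu \in \Giry(X)$, then the product measure $m^{\otimes \N}$ is concentrated on $G^\N$.
It is thus a lift of a valuation $\nu^{\otimes \N}$ on $X^\N$.
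The image of this valuation in $Q^\N$ is $(\iota_* \nu)^{\otimes \N}$, so it does not depend on $m$.
If $c$ describes $\nu$ and $O$ is a code of $U$, then $\nu^{\otimes \N}(U) = m^{\otimes \N}(O)$ for all $m \in K_c$.
By compactness, $\nu \mapsto \nu^{\otimes \N}$ is continuous, and computable in the effective case.
The bind operation of the Giry monad now gives a map
\[
  \mix : \Giry(\Giry(X)) \to \Giry(X^\N), \qquad \mix(\xi)(U) = \int \nu^{\otimes \N}(U) \, d\xi(\nu).
\]
A valuation on $X^\N$ is \emph{exchangeable} if it is invariant under finite permutations of the coordinates.

\begin{theorem}[de Finetti]
\label{th:definetti}
The map $\mix$ is an isomorphism from $\Giry(\Giry(X))$ onto the subspace of exchangeable valuations.
If the presentation is effective, then $\mix$ and its inverse are computable.
\end{theorem}

Thus the theorem holds computably for $\N^{\N^\N}$ in ZFC, and for all finite types if projective sets are measurable.
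Some hypothesis on $X$ is necessary, since de Finetti's theorem fails for certain separable metric spaces \citep{dubins}.
We use the classical theorem in the following form \citep{hewitt}: for compact metric $C$, every exchangeable measure on $C^\N$ equals $\int \rho^{\otimes \N} \, d\pi(\rho)$ for a unique $\pi \in \M(\M(C))$.

\begin{proof}[Proof of Theorem \ref{th:definetti}.]
\emph{Injectivity.}
Let $\bar\xi$ be the image of $\xi$ under $\iota_* : \Giry(X) \to \M(Q)$.
The image of $\mix(\xi)$ in $Q^\N$ is $\int \rho^{\otimes \N} \, d\bar\xi(\rho)$.
This image determines $\mix(\xi)$, which is therefore exchangeable.
It also determines $\bar\xi$, by the classical theorem.
In turn $\bar\xi$ determines $\xi$, by Proposition \ref{prop:giry} and Lemma \ref{lem:main} applied to $\Giry(X)$.

\emph{Surjectivity.}
Let $c$ describe an exchangeable $\mu \in \Giry(X^\N)$, and put
\[
  \Pi_c = \Big\{ \pi \in \M(\M(2^T)) \ \Big|\ \int \rho^{\otimes \N} \, d\pi(\rho) \in K_c \Big\}.
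\]
The measure $m_\mu$ is obtained coordinatewise from the image of $\mu$ in $Q^\N$, so it is exchangeable.
Hence $\Pi_c$ is nonempty by the classical theorem.

Let $\pi \in \Pi_c$ and $m = \int \rho^{\otimes \N} \, d\pi(\rho)$.
By Lemma \ref{lem:main}, $m$ is a lift of $\mu$.
By measurability, its first marginal is concentrated on a Borel subset of $G$.
So $\pi$-almost every $\rho$ belongs to $H = \{ \rho \mid \rho(G) = 1 \}$.
The map $\delta_* : H \to \Giry(X)$ is computable.
Let $\xi_\pi$ be the image of $\pi$ under it.
For every code $O$ of an open set $U \subseteq X^\N$ we have
\[
  \mix(\xi_\pi)(U) = \int \rho^{\otimes \N}(O) \, d\pi(\rho) = m(O) = \mu(U).
\]

\emph{Continuity of the inverse.}
By injectivity, $\xi = \xi_\pi$ does not depend on $\pi \in \Pi_c$.
From a name of $V \in \Op(\Giry(X))$ we can compute an open set $V' \subseteq \M(2^T)$ with $V' \cap H = \delta_*^{-1}(V)$.
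Then $\xi(V) = \pi(V')$ for all $\pi \in \Pi_c$.
A name of the closed set $\Pi_c$ is computable from $c$ and the inconsistent finite sets.
By compactness we can therefore enumerate the rationals $q$ such that $\pi(V') > q$ for all $\pi \in \Pi_c$.
These are the rationals below $\xi(V)$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

\emph{Contributions.}
At all total types of the K2 model, integrals and samplers give the same distributions and the same topology on them.
The Giry monad is obtained from samplers by admissible reflection, and each of its elements is given by a compact family of samplers.
From type level two on, the reflection can be nontrivial, and a computable integral need not have a computable sampler.
Whether samplers can be chosen to succeed almost surely at all types is equivalent to projective measurability.
The compact families yield Skorokhod and de Finetti theorems at higher types.

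Our positive results concern valuations of mass one.
They do not cover the types built from sub-probability valuations, which are needed to interpret unbounded recursion.
We also leave open whether Theorem \ref{th:definetti} remains true with samplers in place of integrals.

\emph{Related work.}
The closest results are those of \citet{ss}, who show that measures on several classes of spaces come from processes, and of \citet{schroeder07}, who proves the equivalence of the two representations for countably based spaces.
Theorem \ref{th:counter} shows that this equivalence fails at the first finite type that is not countably based, and Corollary \ref{cor:universal} identifies what remains of it.
\citet{huang} use samplers and valuations on topological domains for the semantics of probabilistic programs.
A different way to accommodate function types is to keep all types continuous domains, as in the solution of the Jung--Tix problem by \citet{chen}.
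Spaces of total functionals such as $\N^{\N^\N}$ are not of this kind.

Axioms \ref{p2} and \ref{p3} are familiar from total functionals in domain theory \citep{berger}, and \ref{p4} is modelled on the quasi-normal spaces of \citet{schroeder09}.
Passing from lower bounds to a compact convex set of measures is standard in the semantics of mixed probabilistic and nondeterministic choice \citep{goubault}.
The additional point in Lemma \ref{lem:main} is that every member of this set has exactly the required law.

\citet{overt} show that choosing a point of an overt set can be discontinuous on spaces that are not countably based.
Section \ref{sec:counter} exhibits such a failure for the supports of a convergent sequence of measures, and it is for this convergence that Preiss's construction is needed.
\citet{jakubowski} proves a Skorokhod theorem for subsequences on nonmetrizable spaces under an assumption of uniform tightness.
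Corollary \ref{cor:skorokhod} assumes weak convergence in the intrinsic topology instead.
\citet{freer} compute de Finetti measures of real sequences.
\citet{heunen} prove a de Finetti theorem for quasi-Borel spaces, where distributions have samplers by definition and computability is not at issue.

\begin{thebibliography}{99}

\bibitem[Alvarez-Manilla(2002)]{alvarez}
M.~Alvarez-Manilla.
Extension of valuations on locally compact sober spaces.
\emph{Topology Appl.}, 124:397--433, 2002.

\bibitem[Berger(1993)]{berger}
U.~Berger.
Total sets and objects in domain theory.
\emph{Ann. Pure Appl. Logic}, 60:91--117, 1993.

\bibitem[Bidlingmaier et~al.(2019)]{bfs}
M.~E. Bidlingmaier, F.~Faissole, and B.~Spitters.
Synthetic topology in Homotopy Type Theory for probabilistic programming.
arXiv:1912.07339, 2019.

\bibitem[Chen et~al.(2026)]{chen}
Y.~Chen, H.~Kou, and Z.~Lyu.
Finite-valuation approximable structures: a solution to the Jung--Tix problem of probabilistic powerdomains.
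arXiv:2608.03073, 2026.

\bibitem[de~Brecht et~al.(2020)]{overt}
M.~de~Brecht, A.~Pauly, and M.~Schr\"oder.
Overt choice.
\emph{Computability}, 9:169--191, 2020.

\bibitem[Dubins and Freedman(1979)]{dubins}
L.~E. Dubins and D.~A. Freedman.
Exchangeable processes need not be mixtures of independent, identically distributed random variables.
\emph{Z. Wahrsch. Verw. Gebiete}, 48:115--132, 1979.

\bibitem[Freer and Roy(2012)]{freer}
C.~E. Freer and D.~M. Roy.
Computable de Finetti measures.
\emph{Ann. Pure Appl. Logic}, 163:530--546, 2012.

\bibitem[Fremlin(2003)]{fremlin}
D.~H. Fremlin.
\emph{Measure Theory}, volume~4.
Torres Fremlin, 2003.

\bibitem[Giry(1982)]{giry}
M.~Giry.
A categorical approach to probability theory.
In \emph{Categorical Aspects of Topology and Analysis}, pages 68--85. Springer, 1982.

\bibitem[Goubault-Larrecq(2008)]{goubault}
J.~Goubault-Larrecq.
Prevision domains and convex powercones.
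In \emph{Proc. FoSSaCS}, 2008.

\bibitem[Heunen et~al.(2017)]{heunen}
C.~Heunen, O.~Kammar, S.~Staton, and H.~Yang.
A convenient category for higher-order probability theory.
In \emph{Proc. LICS}, 2017.

\bibitem[Hewitt and Savage(1955)]{hewitt}
E.~Hewitt and L.~J. Savage.
Symmetric measures on Cartesian products.
\emph{Trans. Amer. Math. Soc.}, 80:470--501, 1955.

\bibitem[Huang et~al.(2020)]{huang}
D.~Huang, G.~Morrisett, and B.~Spitters.
An application of computable distributions to the semantics of probabilistic programs.
In \emph{Foundations of Probabilistic Programming}. Cambridge University Press, 2020.

\bibitem[Jakubowski(1997)]{jakubowski}
A.~Jakubowski.
The almost sure Skorokhod representation for subsequences in nonmetric spaces.
\emph{Theory Probab. Appl.}, 42:167--174, 1997.

\bibitem[Jones and Plotkin(1989)]{jones}
C.~Jones and G.~D. Plotkin.
A probabilistic powerdomain of evaluations.
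In \emph{Proc. LICS}, pages 186--195, 1989.

\bibitem[Kechris(1995)]{kechris}
A.~S. Kechris.
\emph{Classical Descriptive Set Theory}.
Springer, 1995.

\bibitem[Longley and Normann(2015)]{longley}
J.~Longley and D.~Normann.
\emph{Higher-Order Computability}.
Springer, 2015.

\bibitem[Normann(1980)]{normann}
D.~Normann.
\emph{Recursion on the Countable Functionals}.
Lecture Notes in Mathematics 811. Springer, 1980.

\bibitem[Pauly(2016)]{pauly}
A.~Pauly.
On the topological aspects of the theory of represented spaces.
\emph{Computability}, 5:159--180, 2016.

\bibitem[Preiss(1973)]{preiss}
D.~Preiss.
Metric spaces in which Prohorov's theorem is not valid.
\emph{Z. Wahrsch. Verw. Gebiete}, 27:109--116, 1973.

\bibitem[Schr\"oder(2002)]{schroeder02}
M.~Schr\"oder.
Extended admissibility.
\emph{Theoret. Comput. Sci.}, 284:519--538, 2002.

\bibitem[Schr\"oder(2007)]{schroeder07}
M.~Schr\"oder.
Admissible representations for probability measures.
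\emph{Math. Log. Q.}, 53:431--445, 2007.

\bibitem[Schr\"oder(2009)]{schroeder09}
M.~Schr\"oder.
An effective Tietze--Urysohn theorem for QCB-spaces.
\emph{J. Univers. Comput. Sci.}, 15:1317--1336, 2009.

\bibitem[Schr\"oder and Simpson(2006)]{ss}
M.~Schr\"oder and A.~Simpson.
Representing probability measures using probabilistic processes.
\emph{J. Complexity}, 22:768--782, 2006.

\bibitem[Solovay(1970)]{solovay}
R.~M. Solovay.
A model of set-theory in which every set of reals is Lebesgue measurable.
\emph{Ann. of Math.}, 92:1--56, 1970.

\end{thebibliography}

\end{document}
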